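\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[A short proof of mass concentration below $H^1$]{A short proof of
ground state mass concentration for the $L^2$-critical nonlinear
Schr\"odinger equation below $H^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colliander, Raynor, Sulem and Wright showed that radial finite time blowup
solutions of the focusing cubic Schr\"odinger equation on $\R^2$ concentrate
the mass of the ground state when the data lie in $H^s$,
$\frac15(1+\sqrt{11})<s<1$. We give a short proof of their theorem. Its main
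step is a pointwise Taylor expansion of the nonlinearity, combined with one
linear Strichartz estimate. No bilinear estimate, analysis of frequency
interactions or compactness argument is needed. The proof works for
$s>\sqrt{2/3}$, gives the parabolic window, and also covers nonradial data.
\end{abstract}

\maketitle

\section{Introduction}

Below the energy space, blowup for nonlinear Schr\"odinger equations is usually
studied through the energy of a smoothed solution, and most of the effort goes
into estimating how this energy varies. The purpose of this note is to show
that, for the problem of mass concentration, an elementary estimate in physical
space is enough.

The equation under study is
\begin{equation}\label{nls}
\begin{cases}
iu_t+\Delta u+F(u)=0, & F(u)=|u|^2u,\\
u(0,x)=u_0(x), & x\in\R^2 .
\end{cases}
\end{equation}
Its scaling symmetry $u(t,x)\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves
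the $L^2$ norm. The flow conserves the mass $\|u(t)\|_{L^2}^2$ and, for $H^1$
data, the energy $E[u(t)]$, where
\[
E[w]=\tfrac12\|\nabla w\|_{L^2}^2-\tfrac14\|w\|_{L^4}^4 .
\]
We write $[0,T^*)$ for the maximal forward interval of existence. The ground
state $Q$ is the positive radial $H^1$ solution of $\Delta Q-Q+Q^3=0$. It
determines the constant in Weinstein's sharp Gagliardo--Nirenberg inequality
\cite{W}:
\begin{equation}\label{GN}
\|w\|_{L^4}^4\le\frac{2}{\|Q\|_{L^2}^2}\,\|w\|_{L^2}^2\|\nabla w\|_{L^2}^2,
\qquad w\in H^1(\R^2).
\end{equation}

The concentration of the mass of $Q$ by $H^1$ blowup solutions goes back to
Merle and Tsutsumi \cite{MT}, \cite{T}. For $L^2$ data, Bourgain \cite{B} found
a small amount of mass in windows of width $(T^*-t)^{1/2}$. Between these two
cases, Colliander, Raynor, Sulem and Wright \cite{CRSW} proved that if
$u_0\in H^s$ is radial, $\frac15(1+\sqrt{11})<s<1$ and $T^*<\infty$,
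then\footnote{The restriction $s<1$ is stated in the abstract of \cite{CRSW}.
We include $s=1$ as well. For $s>1$, the window in \eqref{crsw} could be
narrower, by a power of $T^*-t$, than the focusing scale of the log-log
solutions of \cite{MR}.}
\begin{equation}\label{crsw}
\limsup_{t\uparrow T^*}\|u(t)\|_{L^2(|x|<(T^*-t)^{s/2}\gamma(T^*-t))}
\ge\|Q\|_{L^2}
\end{equation}
whenever $\gamma(z)\uparrow\infty$ as $z\downarrow0$. Their proof is based on
the $I$-method of \cite{CKSTT}. It requires a local theory adapted to the
smoothing operator $I$, bilinear Strichartz estimates, a case analysis of a
quadrilinear and a sextilinear form, and radial compactness.

Hmidi and Keraani \cite{HK} removed the symmetry assumption by improving the
compactness step. Tzirakis \cite{Tz} treated dimension one. Visan and Zhang
\cite{VZ} treated dimensions three and higher, with the Coifman--Meyer theorem
and fractional chain rules in place of bilinear estimates. Keraani and Vargas
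\cite{KV} approached rough blowup through a nonlinear smoothing property.
Finally, Killip, Tao and Visan \cite{KTV} obtained ground state concentration in
the parabolic window for all radial $L^2$ data, as a consequence of their
scattering theorem below the mass of $Q$. They note that this deduction does not
need symmetry once scattering is known, and Dodson \cite{D} later proved
scattering in general. These scattering theorems lie much deeper than
\eqref{crsw}. Even the recent direct proof of the defocusing one by Wang
\cite{Wa} needs long-time bilinear estimates.

We give a short, direct proof of the following statement. By the results just
quoted, the statement itself is known; our contribution is the proof.

\begin{theorem}\label{main}
Let $\sqrt{2/3}<s\le1$, and let $u$ be the solution of \eqref{nls} with data
$u_0\in H^s(\R^2)$. Assume that $T^*<\infty$. Let $\gamma$ be any positive
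function with $\gamma(z)\to\infty$ as $z\downarrow0$, and put
$R(t)=(T^*-t)^{1/2}\gamma(T^*-t)$. Then
\begin{equation}\label{general}
\limsup_{t\uparrow T^*}\ \sup_{y\in\R^2}\|u(t)\|_{L^2(|x-y|<R(t))}
\ge\|Q\|_{L^2}.
\end{equation}
If $u_0$ is radial, then
\begin{equation}\label{radial}
\limsup_{t\uparrow T^*}\|u(t)\|_{L^2(|x|<R(t))}\ge\|Q\|_{L^2}.
\end{equation}
\end{theorem}

Since $\sqrt{2/3}=0.816\ldots$ is less than $\frac15(1+\sqrt{11})=0.863\ldots$,
and $z^{1/2}\le z^{s/2}$ for $0<z\le1$, Theorem \ref{main} contains
\eqref{crsw}.

We smooth the solution by averaging its translates against a Gaussian of width
$\ep$. Averaging commutes with affine maps, so its commutator with $F$ is
quadratic in the finite differences of $u$. A finite difference of $u$ is a
difference of two solutions, and the linear Strichartz estimate controls it.
This gives an almost conservation law for the mollified energy. If the mass did
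not concentrate, a localized form of \eqref{GN} would turn this law into a bound
on the mollified kinetic energy for every small $\ep$. Integration in $\ep$
would then bound the $H^s$ norm, which is impossible near blowup.

Section \ref{concsec} derives Theorem \ref{main} from the almost conservation
law, Proposition \ref{ac}, and the standard lower bound on the blowup rate,
Corollary \ref{rate}. Section \ref{localsec} contains the local theory, and
Section \ref{acsec} proves Proposition \ref{ac}. The results used without proof
are \eqref{GN}, Sobolev embedding, the Strichartz estimate \eqref{strich}, and
local well-posedness in $H^s$.

\begin{remark}
The ingredients have the following origins. Summing energy increments over
intervals of local existence, and looking at times when the $H^s$ norm attains
its running maximum, is the scheme of \cite{CRSW}, which builds on \cite{CKSTT}.
The commutator bound is the device of Constantin, E and Titi \cite{CET} for
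Onsager's conjecture; for general nonlinearities see \cite[Lemma 3.1]{GMS}.
Gavrus \cite{G} replaced the operator $I$ by the heat flow and recovered the
$H^s$ norm from a weighted integral of smoothed energies, as we do in Lemma
\ref{heat}. He treats the defocusing equation on the hyperbolic plane and
estimates the commutator by bilinear estimates in $X^{s,b}$ spaces. Lemma
\ref{coercive} combines \eqref{GN} with the IMS localization formula
\cite{CFKS}, and plays the part of the compactness lemma in \cite{HK}.
\end{remark}

\begin{remark}
The function $Iu$ is only in $H^1$, so in the $I$-method one derivative has to
be moved onto the commutator. Our mollified solution is smooth, and an $L^2$
bound on the commutator suffices. The quartic and sextic parts of the energy
increment are then handled together by the Cauchy--Schwarz inequality.
\end{remark}

\begin{remark}
The positive constants $c,C$ may depend on $s$, $u_0$, $T^*$, and the mass level
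$m$ introduced below. They are independent of time and of the parameters
$\ep,\rho,h,n,A$.
\end{remark}

As in \cite{CRSW}, conservation of mass turns the theorem into a global
existence statement, now a special case of \cite{D}.

\begin{corollary}
If $\sqrt{2/3}<s\le1$, $u_0\in H^s(\R^2)$ and $\|u_0\|_{L^2}<\|Q\|_{L^2}$, then
$T^*=\infty$.
\end{corollary}

\section{Mass concentration}\label{concsec}

From now on $u$ is an $H^s$ solution with $T^*<\infty$. For $\ep>0$ let
\[
P_\ep f(x)=e^{\ep^2\Delta}f(x)=\int_{\R^2}f(x+\ep h)\,G(h)\,dh,
\qquad G(h)=\frac1{4\pi}e^{-|h|^2/4}.
\]
The symbol of $P_\ep$ is $e^{-\ep^2|\xi|^2}$, so
\begin{equation}\label{smoothing}
\|\nabla P_\ep f\|_{L^2}\le C\ep^{s-1}\|f\|_{\dot H^s},\qquad
\|\Delta P_\ep f\|_{L^2}\le C\ep^{s-2}\|f\|_{\dot H^s}.
\end{equation}
We measure concentration at scale $R$ by the translation invariant norm
\[
\mu_R(f)=\sup_{y\in\R^2}\|f\|_{L^2(|x-y|<R)}.
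\]
Since $G$ is a probability density, Minkowski's inequality gives
\begin{equation}\label{contract}
\|P_\ep f\|_{L^2}\le\|f\|_{L^2},\qquad \mu_R(P_\ep f)\le\mu_R(f).
\end{equation}
Our blowup parameters are normalized to scale like frequencies:
\[
\lambda(t)=\|u(t)\|_{\dot H^s}^{1/s},\qquad
\Lambda(T)=\sup_{0\le t\le T}\lambda(t).
\]
They are positive, because $u$ has nonzero mass.

\begin{proposition}\label{ac}
Let $\frac23<s<1$, $0<T<T^*$ and $\Lambda=\Lambda(T)$. For
$0<\ep\le1/\Lambda$,
\begin{equation}\label{acest}
\big|E[P_\ep u(T)]-E[P_\ep u_0]\big|\le C\Lambda^4(\ep\Lambda)^{3s-2}.
\end{equation}
\end{proposition}

To use this estimate we need two facts about a fixed function. The first says
that the energy is coercive in the absence of concentration.

\begin{lemma}\label{coercive}
For $0<m<\|Q\|_{L^2}$ there are $c_m,C_m>0$ such that, if $w\in H^1(\R^2)$,
$R>0$ and $\mu_R(w)\le m$, then
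\[
c_m\|\nabla w\|_{L^2}^2\le E[w]+C_mR^{-2}\|w\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Choose a real $\chi\in C_c^\infty(\{|x|<1\})$ so
close in $L^4$ to the indicator function of the unit disc that
\[
\theta:=\frac{m^2}{\|Q\|_{L^2}^2}\,
\frac{\|\chi\|_{L^2}^2}{\|\chi\|_{L^4}^4}<1 .
\]
Apply \eqref{GN} to $\chi(\cdot-y)w$, whose $L^2$ norm is at most
$m\|\chi\|_{L^\infty}$; we may arrange $0\le\chi\le1$, so this norm is at most
$m$. Now integrate in $y\in\R^2$. The cross term in
$|\nabla(\chi(\cdot-y)w)|^2$ disappears because $\int\chi\nabla\chi=0$, and we
obtain
\[
\|\chi\|_{L^4}^4\|w\|_{L^4}^4\le\frac{2m^2}{\|Q\|_{L^2}^2}
\Big(\|\chi\|_{L^2}^2\|\nabla w\|_{L^2}^2
+\|\nabla\chi\|_{L^2}^2\|w\|_{L^2}^2\Big).
\]
Thus $\frac14\|w\|_{L^4}^4\le\frac\theta2\|\nabla w\|_{L^2}^2
+C_m\|w\|_{L^2}^2$, and we take $c_m=\frac12(1-\theta)$.
\end{proof}

The second fact recovers the $\dot H^s$ norm from the mollified kinetic
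energies.

\begin{lemma}\label{heat}
Let $0<s<1$, $f\in H^s(\R^2)$ and $\rho>0$, and set
\[
S_\rho(f)=\int_0^\rho\|\nabla P_\ep f\|_{L^2}^2\,\ep^{1-2s}\,d\ep .
\]
Then, with $C$ depending only on $s$,
\begin{align}
S_\rho(f)&\le C\|f\|_{\dot H^s}^2,\label{upper}\\
\|f\|_{\dot H^s}^2&\le
C\|f\|_{L^2}^{2-2s}\|\nabla P_\rho f\|_{L^2}^{2s}+CS_\rho(f).\label{lower}
\end{align}
\end{lemma}

\begin{proof}
By Plancherel's theorem and the substitution $z=\ep|\xi|$,
\[
S_\rho(f)=\int_{\R^2}\omega(\rho|\xi|)\,|\xi|^{2s}|\hat f(\xi)|^2\,d\xi,
\qquad \omega(r)=\int_0^rz^{1-2s}e^{-2z^2}\,dz .
\]
The function $\omega$ is bounded, which gives \eqref{upper}. It is also
increasing, so the frequencies $|\xi|>1/\rho$ contribute at most
$S_\rho(f)/\omega(1)$ to $\|f\|_{\dot H^s}^2$. By H\"older's inequality, the
remaining frequencies contribute at most
\[
\|f\|_{L^2}^{2-2s}\Big(\int_{|\xi|\le1/\rho}|\xi|^2|\hat f|^2\,d\xi\Big)^s
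\le e^{2s}\|f\|_{L^2}^{2-2s}\|\nabla P_\rho f\|_{L^2}^{2s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We assume Proposition \ref{ac} and Corollary \ref{rate}, which are proved in the
next two sections.

\medskip
\noindent\textbf{a. A maximizing sequence.}
The function $\lambda$ is continuous, and it tends to infinity as
$t\uparrow T^*$ by Corollary \ref{rate}. For each integer $n>\lambda(0)$, let
$t_n$ be the first time at which $\lambda=n$, and put $u_n=u(t_n)$. Then
\[
t_n\uparrow T^*,\qquad \Lambda(t_n)=n,\qquad \|u_n\|_{\dot H^s}=n^s .
\]
Fix $0<m<\|Q\|_{L^2}$. In steps b and c we find $A\ge1$ such that
\begin{equation}\label{claim}
\mu_{A/n}(u_n)>m\quad\text{for all sufficiently large }n .
\end{equation}

\medskip
\noindent\textbf{b. Without concentration the kinetic energy is small.}
Suppose first that $s<1$. The hypothesis $3s^2>2$ is exactly what allows us to
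fix $\beta$ with
\[
\frac{3s}{3s-2}<\beta<\frac1{1-s}.
\]
Put $\rho=n^{-\beta}$, and note that $\rho\le1/n$. The two inequalities for
$\beta$ say that $n^4(\rho n)^{3s-2}$ and $\rho^{2s-2}$ are both $o(n^2)$. Given
$A\ge1$, we therefore have, for all large $n$,
\begin{equation}\label{small}
n^4(\rho n)^{3s-2}\le(n/A)^2,\qquad \rho^{2s-2}\le(n/A)^2 .
\end{equation}

Consider such an $n$, and suppose that $\mu_{A/n}(u_n)\le m$. By
\eqref{contract}, Lemma \ref{coercive} applies to $P_\ep u_n$ with $R=A/n$. For
$0<\ep\le\rho$, Proposition \ref{ac} and \eqref{small} then give
\begin{equation}\label{kinetic}
\begin{split}
c_m\|\nabla P_\ep u_n\|_{L^2}^2&\le E[P_\ep u_n]+C(n/A)^2\\
&\le\tfrac12\|\nabla P_\ep u_0\|_{L^2}^2+C(n/A)^2 .
\end{split}
\end{equation}

\medskip
\noindent\textbf{c. Return to the $H^s$ norm.}
Taking $\ep=\rho$ in \eqref{kinetic} and using \eqref{smoothing} and
\eqref{small}, we find
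\[
\|\nabla P_\rho u_n\|_{L^2}\le Cn/A .
\]
Next, integrate \eqref{kinetic} against $\ep^{1-2s}d\ep$ over $(0,\rho)$. By
\eqref{upper} and $\rho\le A/n$,
\[
S_\rho(u_n)\le C\|u_0\|_{\dot H^s}^2+C\rho^{2-2s}(n/A)^2\le C+C(n/A)^{2s}.
\]
Inserting these two bounds in \eqref{lower} and using conservation of mass, we
obtain
\begin{equation}\label{final}
n^{2s}=\|u_n\|_{\dot H^s}^2\le C_1+C_1A^{-2s}n^{2s},
\end{equation}
where $C_1$ is independent of $A$ and $n$. When $s=1$, the assumption
$\mu_{A/n}(u_n)\le m$ yields \eqref{final} at once, by Lemma \ref{coercive} and
conservation of energy.

Now choose $A$ with $C_1A^{-2s}\le\frac12$. Then \eqref{final} is false for all
large $n$, which proves \eqref{claim}.

\medskip
\noindent\textbf{d. The width and the center of the window.}
Corollary \ref{rate} gives $nR(t_n)\ge c\,\gamma(T^*-t_n)\to\infty$. Hence
$A/n\le R(t_n)$ for large $n$. Since $m<\|Q\|_{L^2}$ was arbitrary,
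\eqref{claim} implies \eqref{general}.

If $u_0$ is radial, then so is $u_n$, by uniqueness. By \eqref{claim}, for large
$n$ there is a disc $D_n$, of radius $A/n$ and center $y_n$, with
$\|u_n\|_{L^2(D_n)}>m$. Fix an integer $k\ge2$ with $km^2>\|u_0\|_{L^2}^2$, and
rotate $D_n$ about the origin through the multiples of $2\pi/k$. Each of the $k$
resulting discs carries mass greater than $m^2$, so two of them must overlap.
Their centers are at least $2|y_n|\sin(\pi/k)\ge4|y_n|/k$ apart, and therefore
$|y_n|\le kA/n$. For large $n$ it follows that
\[
D_n\subset\{|x|<(k+1)A/n\}\subset\{|x|<R(t_n)\}.
\]
Letting $n\to\infty$ and then $m\uparrow\|Q\|_{L^2}$ gives \eqref{radial}.
\end{proof}

\section{Local-in-time theory}\label{localsec}

This section records two classical results. From them we derive the lower bound
on the blowup rate and a space-time bound on the finite differences of $u$.

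\subsection{The Strichartz estimate}

For an interval $J=[t_0,t_1]$, write $L^q_JL^r_x$ for $L^q(J;L^r(\R^2))$. We
need only the admissible pair $(3,6)$. For $v\in C(J;L^2)$,
\begin{equation}\label{strich}
\|v\|_{L^3_JL^6_x}\le
C\|v(t_0)\|_{L^2}+C\|(i\partial_t+\Delta)v\|_{L^1_JL^2_x},
\end{equation}
with an absolute constant $C$; see \cite[Theorem 2.3.3]{Caz}.

\subsection{Local well-posedness and the blowup rate}

\begin{proposition}[\cite{CW}, \cite{Caz}]\label{lwp}
Let $0<s\le1$ and $u_0\in H^s(\R^2)$. Then \eqref{nls} has a unique maximal
solution in $C([0,T^*);H^s)\cap L^4_{\rm loc}([0,T^*);L^4)$. Its mass is
conserved, and so is its energy if $s=1$. The time $T^*$ has a positive lower
bound on each bounded set of data in $H^s$.
\end{proposition}

\begin{corollary}[\cite{CW}]\label{rate}
If $T^*<\infty$, then $\lambda(t)\ge c\,(T^*-t)^{-1/2}$ for $0\le t<T^*$.
\end{corollary}

\begin{proof}
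Fix $t$ and let $\lambda=\lambda(t)$. The solution
$v(\tau,x)=\lambda^{-1}u(t+\lambda^{-2}\tau,\lambda^{-1}x)$ has
$\|v(0)\|_{L^2}=\|u_0\|_{L^2}$ and $\|v(0)\|_{\dot H^s}=1$. Its maximal time of
existence, which is $\lambda^2(T^*-t)$, is therefore bounded below independently
of $t$.
\end{proof}

\subsection{Finite differences of the solution}

Let $\frac23<s<1$, $0<T<T^*$ and $\Lambda=\Lambda(T)$. The embedding
$\dot H^{2/3}(\R^2)\subset L^6(\R^2)$, interpolation and conservation of mass
give
\begin{equation}\label{L6}
\|u(t)\|_{L^6}\le
C\|u(t)\|_{L^2}^{1-\frac2{3s}}\|u(t)\|_{\dot H^s}^{\frac2{3s}}
\le C\Lambda^{2/3},\qquad 0\le t\le T.
\end{equation}
Write $\delta_hf=f(\cdot+h)-f$. Since $|e^{ih\cdot\xi}-1|\le2|h|^s|\xi|^s$, we
also have
\begin{equation}\label{L2diff}
\|\delta_hu(t)\|_{L^2}\le2(|h|\Lambda)^s,\qquad 0\le t\le T.
\end{equation}

\begin{lemma}\label{diff}
For every $h\in\R^2$,
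\[
\|\delta_hu\|_{L^3_{[0,T]}L^6_x}\le C\Lambda^{2/3}(|h|\Lambda)^s .
\]
\end{lemma}

\begin{proof}
Both $u$ and its translate $u^h(t,x)=u(t,x+h)$ solve the equation. Hence
$v=\delta_hu$ satisfies
\[
|(i\partial_t+\Delta)v|=|F(u^h)-F(u)|\le C\big(|u^h|^2+|u|^2\big)|v| .
\]
On an interval $J\subset[0,T]$, it follows from \eqref{strich}, H\"older's
inequality, \eqref{L6} and \eqref{L2diff} that
\[
\|v\|_{L^3_JL^6_x}\le
C(|h|\Lambda)^s+C\big(|J|\Lambda^2\big)^{2/3}\|v\|_{L^3_JL^6_x}.
\]
The norm of $v$ here is finite by \eqref{L6}. If $|J|\le c\Lambda^{-2}$ with $c$
small, we can absorb the last term and obtain
$\|v\|_{L^3_JL^6_x}^3\le C(|h|\Lambda)^{3s}$. Since $\Lambda\ge\lambda(0)>0$,
the interval $[0,T]$ is a union of at most $1+T^*\Lambda^2/c\le C\Lambda^2$ such
intervals. Summing over them proves the lemma.
\end{proof}

\section{The mollified energy is almost conserved}\label{acsec}

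It remains to prove Proposition \ref{ac}. The gain in $\ep$ comes from the
following commutator estimate of Constantin--E--Titi type.

\begin{lemma}\label{comm}
For $f\in L^6(\R^2)$ and $\ep>0$,
\[
\|P_\ep F(f)-F(P_\ep f)\|_{L^2}\le
10\,\|f\|_{L^6}\int_{\R^2}\|\delta_{\ep h}f\|_{L^6}^2\,G(h)\,dh .
\]
\end{lemma}

\begin{proof}
For $z,a\in\C$ we have
\[
F(z+a)=F(z)+\big(2|z|^2a+z^2\bar a\big)+q(z,a),
\]
where $q(z,a)=\bar za^2+2z|a|^2+|a|^2a$ satisfies
$|q(z,a)|\le3|z||a|^2+|a|^3$. Fix $x$, and put $z=f(x)$,
$a(h)=\delta_{\ep h}f(x)$ and $b=\int a(h)G(h)\,dh$. Then
\[
P_\ep F(f)(x)=\int F(z+a(h))\,G(h)\,dh,\qquad F(P_\ep f)(x)=F(z+b).
\]
When we expand and subtract, the constant and linear terms cancel. What remains
is
\[
\int q(z,a(h))\,G(h)\,dh-q(z,b).
\]
By Jensen's inequality, $|b|^p\le\int|a|^pG\,dh$ for $p=2,3$. Thus, pointwise,
\[
|P_\ep F(f)-F(P_\ep f)|\le
2\int\big(3|f|+|\delta_{\ep h}f|\big)\,|\delta_{\ep h}f|^2\,G(h)\,dh .
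\]
Now take $L^2$ norms, and use the inequalities of Minkowski and H\"older
together with $\|\delta_{\ep h}f\|_{L^6}\le2\|f\|_{L^6}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ac}]
Put $w=P_\ep u$ and $r=P_\ep F(u)-F(w)$. Since $H^s\subset L^6$, we have
$F(u)\in C([0,T];L^2)$ and so $u\in C^1([0,T];H^{-2})$. Consequently
$w\in C^1([0,T];H^2)$, and
\begin{equation}\label{weq}
iw_t+\Delta w+P_\ep F(u)=0 .
\end{equation}
Equivalently, $-\Delta w-F(w)=iw_t+r$. Therefore
\begin{equation}\label{flux}
\frac{d}{dt}E[w]
=\operatorname{Re}\int\big(-\Delta w-F(w)\big)\,\overline{w_t}\,dx
=\operatorname{Re}\int r\,\overline{w_t}\,dx .
\end{equation}

We bound each factor in $L^2_x$. By \eqref{weq}, \eqref{smoothing},
\eqref{contract} and \eqref{L6}, for $0\le t\le T$,
\begin{equation}\label{wt}
\|w_t\|_{L^2}\le\|\Delta w\|_{L^2}+\|u\|_{L^6}^3
\le C\ep^{s-2}\Lambda^s+C\Lambda^2\le C\Lambda^2(\ep\Lambda)^{s-2},
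\end{equation}
where the last step uses $\ep\Lambda\le1$. By Lemma \ref{comm}, H\"older's
inequality in time, \eqref{L6} and Lemma \ref{diff},
\begin{equation}\label{rbound}
\begin{split}
\int_0^T\|r\|_{L^2}\,dt
&\le10\,\|u\|_{L^3_{[0,T]}L^6_x}
\int\|\delta_{\ep h}u\|_{L^3_{[0,T]}L^6_x}^2\,G(h)\,dh\\
&\le C\Lambda^{2/3}\Lambda^{4/3}(\ep\Lambda)^{2s}\int|h|^{2s}G(h)\,dh
\le C\Lambda^2(\ep\Lambda)^{2s}.
\end{split}
\end{equation}
Integrate \eqref{flux} over $[0,T]$ and apply the Cauchy--Schwarz inequality in
$x$. The product of the bounds \eqref{wt} and \eqref{rbound} is
$C\Lambda^4(\ep\Lambda)^{3s-2}$, which proves \eqref{acest}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J.~Bourgain, \emph{Refinements of Strichartz' inequality and
applications to 2D-NLS with critical nonlinearity}, Internat. Math. Res. Notices
(1998), no.~5, 253--283.

\bibitem{Caz} T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant
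Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CW} T.~Cazenave and F.~B. Weissler, \emph{The Cauchy problem for the
critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. \textbf{14}
(1990), 807--836.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao,
\emph{Almost conservation laws and global rough solutions to a nonlinear
Schr\"odinger equation}, Math. Res. Lett. \textbf{9} (2002), 659--682.

\bibitem{CRSW} J.~Colliander, S.~Raynor, C.~Sulem and J.~D. Wright, \emph{Ground
state mass concentration in the $L^2$-critical nonlinear Schr\"odinger equation
below $H^1$}, Math. Res. Lett. \textbf{12} (2005), 357--375.

\bibitem{CET} P.~Constantin, W.~E and E.~S. Titi, \emph{Onsager's conjecture on
the energy conservation for solutions of Euler's equation}, Comm. Math. Phys.
\textbf{165} (1994), 207--209.

\bibitem{CFKS} H.~L. Cycon, R.~G. Froese, W.~Kirsch and B.~Simon,
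\emph{Schr\"odinger operators with application to quantum mechanics and global
geometry}, Springer, 1987.

\bibitem{D} B.~Dodson, \emph{Global well-posedness and scattering for the mass
critical nonlinear Schr\"odinger equation with mass below the mass of the ground
state}, Adv. Math. \textbf{285} (2015), 1589--1618.

\bibitem{G} C.~Gavrus, \emph{Bilinear Strichartz estimates on the hyperbolic
space and the cubic NLS}, arXiv:2610.32358.

\bibitem{GMS} P.~Gwiazda, M.~Mich\'alek and A.~\'Swierczewska-Gwiazda, \emph{A
note on weak solutions of conservation laws and energy/entropy conservation},
arXiv:1706.10154.

\bibitem{HK} T.~Hmidi and S.~Keraani, \emph{Remarks on the blowup for the
$L^2$-critical nonlinear Schr\"odinger equations}, SIAM J. Math. Anal.
\textbf{38} (2006), 1035--1047.

\bibitem{KV} S.~Keraani and A.~Vargas, \emph{A smoothing property for the
$L^2$-critical NLS equations and an application to blowup theory}, Ann. Inst. H.
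Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 745--762.

\bibitem{KTV} R.~Killip, T.~Tao and M.~Visan, \emph{The cubic nonlinear
Schr\"odinger equation in two dimensions with radial data}, J. Eur. Math. Soc.
\textbf{11} (2009), 1203--1258.

\bibitem{MR} F.~Merle and P.~Rapha\"el, \emph{Sharp upper bound on the blow-up
rate for the critical nonlinear Schr\"odinger equation}, Geom. Funct. Anal.
\textbf{13} (2003), 591--642.

\bibitem{MT} F.~Merle and Y.~Tsutsumi, \emph{$L^2$ concentration of blow-up
solutions for the nonlinear Schr\"odinger equation with critical power
nonlinearity}, J. Differential Equations \textbf{84} (1990), 205--214.

\bibitem{T} Y.~Tsutsumi, \emph{Rate of $L^2$ concentration of blow-up solutions
for the nonlinear Schr\"odinger equation with critical power}, Nonlinear Anal.
\textbf{15} (1990), 719--724.

\bibitem{Tz} N.~Tzirakis, \emph{Mass concentration phenomenon for the quintic
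nonlinear Schr\"odinger equation in one dimension}, SIAM J. Math. Anal.
\textbf{37} (2006), 1923--1946.

\bibitem{VZ} M.~Visan and X.~Zhang, \emph{On the blowup for the $L^2$-critical
focusing nonlinear Schr\"odinger equation in higher dimensions below the energy
class}, SIAM J. Math. Anal. \textbf{39} (2007), 34--56.

\bibitem{Wa} J.~Wang, \emph{A new proof of global well-posedness for the
mass-critical nonlinear Schr\"odinger equation and its extension to Hamiltonian
systems}, arXiv:2611.41180.

\bibitem{W} M.~I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp
interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983), 567--576.

\end{thebibliography}

\end{document}
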